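\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{Prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PS}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ks}{\mathsf{K}}
\newcommand{\Er}{\mathsf{E}}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cofib}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Met}{Met}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\title{D\'evissage for Hermitian $K$-theory of schemes with wild involution}
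\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the transfer morphism and the d\'evissage theorem for schemes with involution to schemes on which $2$ need not be invertible, for quadratic forms and for all genuine Poincar\'e structures. In this generality d\'evissage has an error term. We give a formula for it and show that it is killed by $8$, which is optimal. For schemes of finite type over a base, we prove that it vanishes after all smooth base changes if and only if the closed immersion is a local isomorphism at every point where the involution is wild. The schemes may be singular.
\end{abstract}

\maketitle

\section{Introduction}
Many computations of Witt groups proceed by cutting a scheme into an open and a closed piece. Localization produces a theory with supports, and d\'evissage identifies it with the theory of the closed piece. When $2$ is invertible, this goes back to Balmer--Walter \cite{BW02} and Gille \cite{Gil07a} for Witt groups, and to Schlichting \cite{Sch17} for Hermitian $K$-theory. Xie \cite{Xie} extended it to schemes with involution. He constructed a transfer for finite equivariant morphisms $f:Z\to X$ of $\Z[\frac12]$-schemes, and proved that for a closed immersion it is an equivalence onto the Hermitian $K$-theory of $X$ with supports in $Z$.

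If $2$ is not invertible, a duality no longer determines the notion of a form. In the framework of \cite{CDH1,CDH2,CDH3}, a dualizing complex with involution $\omega$ gives a chain of Poincar\'e structures
\[ Q^q_\omega=Q^{\geq\infty}_\omega\to\cdots\to Q^{\geq m}_\omega\to Q^{\geq m-1}_\omega\to\cdots\to Q^{\geq-\infty}_\omega=Q^s_\omega . \]
For a line bundle on a regular affine scheme, $Q^q$ yields Wall's $L$-groups, and the genuine structures $Q^{\geq2},Q^{\geq1},Q^{\geq0}$ yield the classical Grothendieck--Witt groups of quadratic, even and symmetric forms \cite{HS}. For the homotopy symmetric structure $Q^s$, d\'evissage was proved for Dedekind rings in \cite{CDH3}, and for regular schemes with trivial involution by Calm\`es, Harpaz and Nardin \cite{CHN}. For $Q^q$ it is known to fail already for $\Spec\mathbb F_2\subset\Spec\Z$.

In this paper we treat the whole chain, for singular schemes and arbitrary involutions. Call a point $x$ \emph{wild} if it is fixed by the involution, the involution acts trivially on $k(x)$, and $k(x)$ has characteristic $2$. For a closed subscheme $Z$ with ideal $\mathcal I$, put $\partial Z=Z\cap\operatorname{Supp}\mathcal I$. This is the set of points of $Z$ at which $Z\to X$ is not a local isomorphism. The following is proved in Theorem \ref{thm:dev}.

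\begin{theo}[D\'evissage]\label{A}
Let $X$ be a Noetherian scheme with involution, $\omega$ a dualizing complex with involution, $f:Z\hookrightarrow X$ an invariant closed subscheme, and $m\in\Z\cup\{\pm\infty\}$. The transfer fits into a long exact sequence
\[ \cdots\to\pi_nGW^{[i]}(Z,Q^{\geq m}_{f^!\omega})\to\pi_nGW^{[i]}_Z(X,Q^{\geq m}_\omega)\to\pi_{n-i}\Er\to\pi_{n-1}GW^{[i]}(Z,Q^{\geq m}_{f^!\omega})\to\cdots, \]
where $\Er$ is built from the Tate constructions of the two dualities (Definition \ref{def:E}). The groups $\pi_n\Er$ are killed by $8$. They vanish if $\partial Z$ contains no wild point.
\end{theo}

Over $\Z[\frac12]$ there are no wild points, and we recover Xie's theorem. Our main result is the converse of the last assertion. We say that \emph{d\'evissage holds} if $\Er=0$. We say that it \emph{holds stably} if it holds for $\A^1_{Z\cap U}\subset\A^1_U$ for every invariant affine open $U\subset X$, where the involution fixes the coordinate. Under any base change, the coefficient is the pullback of $\omega$. The next two theorems are proved in Section \ref{sec:crit}.

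\begin{theo}\label{B}
In Theorem \ref{A}, let $m\neq-\infty$. Suppose that $X$ is separated and has an invariant morphism of finite type $p:X\to S$ to a separated Noetherian scheme with a dualizing complex $\omega_S$. The following are equivalent.
\begin{enumerate}
\item[(i)] The set $\partial Z$ contains no wild point.
\item[(ii)] D\'evissage holds after every smooth equivariant base change $X'\to X$.
\end{enumerate}
If $\omega=p^!\omega_S$, they are also equivalent to:
\begin{enumerate}
\item[(iii)] D\'evissage holds stably.
\end{enumerate}
\end{theo}

For instance, if the involutions on $X$ and $\omega$ are trivial, we may take $S=X$. Then d\'evissage holds stably if and only if $2$ is invertible along $\partial Z$. For a twisted coefficient, stable d\'evissage can survive at a wild point, and we can say when.

\begin{theo}\label{C}
In Theorem \ref{A}, let $X$ be separated. Suppose that $m\in\Z$, or that $m=\infty$ and $X$ and $Z$ are regular. The following are equivalent, and they imply d\'evissage for $Z\subset X$.
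\begin{enumerate}
\item[(a)] D\'evissage holds stably.
\item[(b)] Both on $X$ and on $Z$, the map $Q^{\geq m}\to Q^s$ is an equivalence on all complexes supported in $\partial Z$.
\end{enumerate}
If $X$ has an invariant morphism of finite type to a Noetherian scheme, they are also equivalent to:
\begin{enumerate}
\item[(c)] $\hat H^*(C_2,\omega_z)=0=\hat H^*(C_2,(f^!\omega)_z)$ for every wild point $z\in\partial Z$.
\end{enumerate}
\end{theo}

The affine line cannot be omitted from (a), by Example \ref{ex}. We do not know whether (a) implies (b) for $m=\infty$ on singular schemes with arbitrary coefficient; Theorem \ref{B} does apply in that case.

Finally, we determine the error term for the pair used by Xie in his computation for $\PS^1$ (Theorem \ref{thm:P1}). Write $L^n$ for the cofibre of $L^q\to L^s$.

\begin{theo}\label{Dd}
Let $S$ be a Noetherian scheme with involution and with a dualizing complex with involution. Give $\PS^1_S$ the involution which switches the coordinates. Then
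\[ GW^{[i]}_{[1:1]}(\PS^1_S,Q^q)\simeq GW^{[i+1]}(S,Q^q)\oplus\Sigma^{i-1}L^n(S), \]
and the transfer is the inclusion of the first summand.
\end{theo}

Since $\pi_0L^n(\Z)=\Z/8$ \cite{Ran92}, the number $8$ in Theorem \ref{A} cannot be lowered.

The proofs use several earlier ideas. The case of $Q^s$ is only an input for us, and we obtain it by the filtration argument of \cite{BW02,Gil07a,Xie,CHN}. The formula for $\Er$ rests on a relative form of Weiss's description of normal $L$-groups by chain bundles \cite{We85}. The equalizer form of that description for Poincar\'e categories is due to Harpaz, Nikolaus and Shah (see the account in \cite{DMP}); we prove the version we need. The treatment of polynomial rings in Section \ref{sec:line} is modelled on the computations of $\mathrm{UNil}$ in \cite{CR05,BR06}. Poincar\'e structures on perfect complexes over schemes with involution are studied in \cite{HL,BRY}. The new steps are Theorem \ref{thm:line}, which turns stable d\'evissage into an equivalence of two tensor squares, and Theorem \ref{thm:local}, which obstructs such an equivalence by the module $I/\m I$.

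\section{Notations and prerequisites}
All schemes are Noetherian. Grading is homological, functors are derived, and $\hom$ is the mapping spectrum. We often use that $(-)^{hC_2}$ and $(-)^{tC_2}$ commute with filtered colimits of spectra which are uniformly bounded above.

\subsection{Poincar\'e categories}
Let $(\C,Q)$ be a Poincar\'e $\infty$-category with duality $D$ and bilinear part $B(x,y)=\hom(x,Dy)$. A form $q\in\Omega^\infty Q(x)$ has an adjoint $q_\sharp:x\to Dx$. We put $GW^{[i]}(\C,Q)=GW(\C,\Sigma^iQ)$ and
\[ Q^q(x)=B(x,x)_{hC_2},\qquad Q^s(x)=B(x,x)^{hC_2},\qquad\Lambda(x)=B(x,x)^{tC_2}. \]
The functor $\Lambda$ is exact, so $\Lambda=\hom(-,T)$ for an object $T\in\Ind\C$. We need the following facts.
\begin{enumerate}
\item[(F1)] There is a natural fibre sequence $K_{hC_2}\to GW\to L$. These functors send Poincar\'e--Verdier sequences to fibre sequences, and pullbacks along Poincar\'e--Verdier projections to pullbacks. The quotient by a duality-stable thick subcategory carries the left Kan extension of $Q$ \cite{CDH2}.
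\item[(F2)] The category $\Met(\C,Q)$ of arrows $y\to x$ carries the structure $\fib(Q(x)\to Q(y))$. It has trivial $L$-theory, and $(y\to x)\mapsto x$ is a Poincar\'e--Verdier projection. Poincar\'e objects in its image are called metabolic. The group $L_0$ is the monoid of Poincar\'e objects modulo the metabolic ones, and $L(\C,\Sigma Q)=\Sigma L(\C,Q)$ \cite{CDH1,CDH2}.
\item[(F3)] Poincar\'e objects $l\to z$ of $\Met(\C,\Sigma Q)$ correspond naturally to pairs $(x,q)$ with $q\in\Omega^\infty Q(x)$. Here $x=\fib(l\to z)$, the form $q$ is obtained from the map $\fib(\Sigma Q(z)\to\Sigma Q(l))\to Q(x)$, and $x\to l$ is identified with $q_\sharp:x\to Dx$ \cite[Section 2.4]{CDH1}.
\item[(F4)] Suppose that $\C$ has a bounded $t$-structure and that $D$ exchanges $\C_{\geq0}$ and $\C_{\leq0}$. Then $L_{2r+1}(\C,Q^s)=0$, and $L_{2r}(\C,Q^s)$ is naturally the Witt group of $(-1)^r$-symmetric forms in the heart \cite[Section 1.3]{CDH3}.
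\end{enumerate}

\subsection{Dualizing complexes with involution}
Let $\D(X)$ be the stable $\infty$-category of complexes with bounded coherent homology. For $Y\subset X$ stable under specialization, let $\D_Y(X)$ consist of the complexes supported in $Y$.

Let $\sigma$ be an involution of $X$. A \emph{dualizing complex with involution} is a dualizing complex $\omega$ of finite injective dimension \cite{Ha66} with an isomorphism $\sigma_\omega:\omega\to\sigma^*\omega$ such that $\sigma^*(\sigma_\omega)\sigma_\omega=1$. The space of endomorphisms of $\omega$ is discrete, so no higher coherence is needed. We put
\[ \DD=\mathcal Hom(-,\omega),\qquad D=\DD\sigma^*,\qquad B(M,N)=\hom(M\otimes\sigma^*N,\omega). \]
The local cohomology of $\omega$ at a point $x$ is $E_x[-\mu(x)]$, where $E_x$ is an injective hull of $k(x)$. The codimension function $\mu$ is bounded and invariant.

The functor $M\mapsto M\otimes\sigma^*M$ to equivariant complexes is monoidal. So, for a function $a$ on $X$ and naturally in $M$,
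\begin{equation}\label{norm}
a\cdot\mathrm{id}_M\ \text{ acts on $Q^s(M)$ and on $\Lambda(M)$ as multiplication by }a\sigma(a).
\end{equation}
Also, $\Lambda$ takes values in $\Z^{tC_2}$-modules. Hence it is $2$-periodic and multiplication by $2$ on it is null.

\subsection{Setup for Hermitian $K$-theory}
The standard $t$-structure extends to $\Ind\D(X)$. For $m\in\Z\cup\{\pm\infty\}$ we define
\[ C_X=\tau_{<m}T_X,\qquad Q^{\geq m}_\omega=\fib\big(Q^s\to\hom(-,C_X)\big), \]
where $\tau_{<\infty}T=T$ and $\tau_{<-\infty}T=0$. For invariant $Y$ we write $GW^{[i]}_Y(X,Q^{\geq m}_\omega)$ for the spectrum of $\D_Y(X)$ with the restricted structure.

If $X=\Spec R$, the functor $\hom(R,-)$ from $\Ind\D(R)$ to the unbounded derived category of $R$ is $t$-exact and sends $T$ to $\omega^{tC_2}$. It is fully faithful on objects which are bounded above, and it is an equivalence if $R$ is regular. So for regular rings we obtain the structures of \cite{CDH1}. Over $\Z[\frac12]$ we have $T=0$, and we obtain the spectra of \cite{Sch17,Xie}, by \cite[Appendix B]{CDH2}.

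\begin{lem}\label{lem:loc}
Let $Y'\subset Y$ be invariant and stable under specialization.
\begin{enumerate}
\item The left Kan extensions of $Q^q$ and $Q^s$ to $\D_Y(X)/\D_{Y'}(X)$ are the quadratic and symmetric structures of the quotient duality.
\item The objects $T$ and $C$ are compatible with restriction to invariant opens and to the local rings of fixed points.
\item If $Y'$ is closed with complement $U$, then $\D_{Y'}(X)\to\D_Y(X)\to\D_{Y\cap U}(U)$ is a Poincar\'e--Verdier sequence for $Q^{\geq m}$.
\end{enumerate}
\end{lem}
\begin{proof}
The Kan extension at $M$ is a filtered colimit over the maps $M'\to M$ with cone in $\D_{Y'}(X)$. It commutes with homotopy orbits. If $M$ lies in degrees $\geq a$, then replacing $M'$ by $\tau_{\geq a}M'$ shows that the $M'$ in degrees $\geq a$ are cofinal. For these, $B(M',M')$ is uniformly bounded above, so the colimit commutes with homotopy fixed points too. This proves (1).

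The restrictions in (2) are $t$-exact Verdier quotients of the kind in (1), and the Kan extension of $\hom(-,T)$ is represented by the restriction of $T$. This gives (2), and (3) follows from (1) and (2).
\end{proof}

\begin{lem}\label{lem:tame}
If the support of $M\in\D(X)$ contains no wild point, then $\Lambda(M)=0$.
\end{lem}
\begin{proof}
Filtering $\omega$ by $\mu$ gives a finite equivariant filtration of $B(M,M)$ with graded pieces
\[ \bigoplus_{\mu(x)=p}\hom\big((M\otimes\sigma^*M)_x,E_x\big)[-p]. \]
The summands are uniformly bounded above. A free orbit contributes an induced spectrum. A fixed point $x$ contributes an equivariant $\SO_{X,x}$-module. If $x$ is not wild, some $a+\sigma(a)$ is a unit in $\SO_{X,x}$, so $\SO_{X,x}^{tC_2}=0$. In both cases the Tate construction vanishes.
\end{proof}

\begin{lem}\label{lem:point}
Let $Y\subset X$ be closed and $C\in\Ind\D(X)$. Then $\hom(-,C)$ vanishes on $\D_Y(X)$ if and only if $\hom(k(y),C_y)=0$ for all $y\in Y$.
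\end{lem}
\begin{proof}
Let $V$ be the reduced closure of $y$. Then $\hom(k(y),C_y)=\colim_J\hom(J,C)$, where $J$ runs over the nonzero ideals of $\SO_V$. This gives one implication. Conversely, by Noetherian induction we may assume that $\hom(\SO_V/J,C)=0$ for all $J$. The colimit is then constant, so all $\hom(J,C)$ vanish. Every coherent sheaf supported in $Y$ is an iterated extension of such ideals $J$, for various $V$.
\end{proof}

\section{The transfer morphism}
\begin{theo}\label{thm:transfer}
Let $f:Z\to X$ be a proper equivariant morphism with fibres of dimension at most $r$, and let $\omega$ be a dualizing complex with involution on $X$. Then $f_*$ induces a map
\[ GW^{[i]}(Z,Q^{\geq m+r}_{f^!\omega})\longrightarrow GW^{[i]}_{f(Z)}(X,Q^{\geq m}_\omega). \]
\end{theo}
\begin{proof}
The functor $f_*$ is equivariant and lax symmetric monoidal. So its right adjoint $f^!$ and the trace $f_*f^!\omega\to\omega$ are equivariant, and we obtain a map of symmetric bilinear functors
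\[ B_Z(M,N)=\hom(f_*(M\otimes\sigma^*N),\omega)\longrightarrow\hom(f_*M\otimes\sigma^*f_*N,\omega)=B_X(f_*M,f_*N). \]
The associated map $f_*D\to Df_*$ is an equivalence by Grothendieck duality \cite{Ha66}. Thus $f_*$ is a Poincar\'e functor for $Q^s$, and passing to Tate constructions gives a map $f_*T_Z\to T_X$. Since $f_*$ sends $\D(Z)_{\geq m+r}$ into $\D(X)_{\geq m}$, this induces $f_*\tau_{<m+r}T_Z\to\tau_{<m}T_X$. Now take fibres.
\end{proof}

\section{Finite length modules and the symmetric case}
From now on $f:Z\hookrightarrow X$ is an invariant closed subscheme, and $Z$ carries the coefficient $f^!\omega$.

\begin{Prop}\label{prop:sym}
For every invariant closed subset $Y\subset Z$, the transfer $GW^{[i]}_Y(Z,Q^s)\to GW^{[i]}_Y(X,Q^s)$ is an equivalence.
\end{Prop}
\begin{proof}
By (F1) and Quillen's d\'evissage it suffices to treat $L$-theory. The codimension function of $f^!\omega$ is the restriction of $\mu$. Put $Y_p=\{y\in Y:\mu(y)\geq p\}$. By Lemma \ref{lem:loc}(1) it suffices to compare the symmetric $L$-theories of the quotients $\D_{Y_p}/\D_{Y_{p+1}}$ for $Z$ and for $X$.

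Each quotient is the direct sum, over $y\in Y_p\smallsetminus Y_{p+1}$, of the categories of complexes with finite length homology over the local ring at $y$ \cite[Theorem 5.2]{Gil07b}. By Matlis duality, (F4) applies to $\Sigma^pD$. The two hearts are abelian categories of finite length with duality, and $f_*$ identifies their semisimple objects. The Witt group of such a category equals that of its semisimple objects, with no hypothesis on $2$ \cite[Corollary 6.9 and Theorem 6.10]{QSS79}.
\end{proof}

\section{The d\'evissage theorem for a closed immersion}
A \emph{triple} $t=(\C,Q,w)$ is a Poincar\'e category with a natural transformation $w:Q\to\hom(-,C)$, where $C\in\Ind\C$. For $M,N\in\C$ put
\[ \langle M,N\rangle=\hom(DM,N)=B(DM,DN),\qquad\Sq(M)=Q(DM), \]
and extend these functors to $\Ind\C$ by filtered colimits. The transformation $w$ gives a map $\alpha:\Sq(M)\to\langle M,C\rangle$. Taking the underlying bilinear form gives a map $\beta:\Sq(M)\to\langle M,M\rangle$. We define
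\[ N(t)=\fib\big(\alpha-\beta:\Sq(C)\to\langle C,C\rangle\big). \]

\begin{Def}\label{def:E}
Put $C'=C_Z$, and let $C\in\Ind\D_Z(X)$ represent the restriction of $\hom(-,C_X)$. These objects make $(\D(Z),Q^s)$ and $(\D_Z(X),Q^s)$ into triples $t'$ and $t$. The proof of Theorem \ref{thm:transfer} gives a map $\phi:f_*C'\to C$ and a morphism $t'\to t$. The \emph{error term} is
\[ \Er=\fib\big(N(t')\to N(t)\big). \]
We also write $A=\cof(\Sq(C')\to\Sq(C))$ and $H=\cof(\langle C',C'\rangle\to\langle C,C\rangle)$, so that
\[ \Sigma\Er=\fib(\alpha-\beta:A\to H). \]
\end{Def}

\begin{theo}\label{thm:dev}
Let $m\in\Z\cup\{\pm\infty\}$.
\begin{enumerate}
\item The $n$-th homotopy group of the cofibre of $GW^{[i]}(Z,Q^{\geq m}_{f^!\omega})\to GW^{[i]}_Z(X,Q^{\geq m}_\omega)$ is $\pi_{n-i}\Er$.
\item The groups $\pi_n\Er$ are killed by $8$.
\item Let $m\in\Z$, and let $e$ be the maximum of $\mu$ on $Z$. Then $A=H^{hC_2}$, and $\pi_n\Er=0$ for $n>2m-2+e$.
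\item We have $\Er=0$ if condition \textup{(b)} of Theorem \ref{C} holds, and also if $\partial Z$ contains no wild point.
\end{enumerate}
\end{theo}

For a triple $t$, the functor $\fib(w)$ is a Poincar\'e structure with the same duality as $Q$. Let $L^{\rm rel}(t)$ be the cofibre of $L(\C,\fib w)\to L(\C,Q)$.

\begin{lem}\label{lem:normal}
There are natural isomorphisms $\pi_nL^{\rm rel}(t)\cong\pi_nN(t)$. For a morphism of triples $g:t'\to t$, there are isomorphisms $\pi_n\fib L^{\rm rel}(g)\cong\pi_n\fib N(g)$.
\end{lem}
\begin{proof}
Shifting $Q$ and $C$ shifts both sides, so we take $n=0$. For $x\in\C$ and $u:Dx\to C$, let $F(x,u)$ be the equalizer of the two maps $Q(x)\to\hom(x,C)$ given by $w$ and by $q\mapsto uq_\sharp$. By definition,
\[ N(t)=\colim_{(u:Dx\to C)\in\C_{/C}}F(x,u), \]
and this colimit is filtered. A \emph{normal object} of $t$ is a pair $(x,u)$ with a point $\xi\in\Omega^\infty F(x,u)$. It has a class $\nu(x,u,\xi)\in\pi_0N(t)$. The map $\nu$ is surjective and additive for orthogonal sums.

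Consider the pullback of Poincar\'e categories
\[ \mathcal M(t)=\Met(\C,\Sigma Q)\times_{(\C,\Sigma Q)}(\C,\Sigma\fib w). \]
By (F1) and (F2), $L(\mathcal M(t))=L^{\rm rel}(t)$. By (F3), a Poincar\'e object of $\mathcal M(t)$ is a pair $(x,q)$ together with a nullhomotopy of $w(q_z)$, where $q_z$ is the form on $z=\cof(q_\sharp)$. The map in (F3) is natural in $Q$, and it is an equivalence for exact functors. Hence $w(q_z)$ is the image of $w(q)$ in the fibre sequence
\[ \hom(Dx,C)\xrightarrow{\,q_\sharp^*\,}\hom(x,C)\longrightarrow\Sigma\hom(z,C). \]
A nullhomotopy of it is therefore a map $u$ with a path $uq_\sharp\simeq w(q)$. So the Poincar\'e objects of $\mathcal M(t)$ are the normal objects of $t$, naturally in $t$.

Make $\Met(\C,Q)$ into a triple $\Met(t)$ by means of the exact functor $(y\to x)\mapsto\hom(x/y,C)$. Exchanging the two arrow directions gives $\Met(\mathcal M(t))\simeq\mathcal M(\Met(t))$ over $\mathcal M(t)$. So the metabolic objects are the normal objects which come from $\Met(t)$.

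The dual of $h:y\to x$ is $D(x/y)\to Dx$, and the exact functor takes the value $\hom(Dy,C)$ on it. The equalizer attached to $v:Dy\to C$ is
\begin{equation}\label{met}
F(h,v)=\fib\big(F(x,v\circ Dh)\to F(y,v)\big).
\end{equation}
Thus $(x,u,\xi)$ is metabolic exactly when some transition map of the filtered colimit kills $\xi$, that is, when $\nu(x,u,\xi)=0$. This proves the first assertion.

For the second, let $t''=t'\times_t\Met(t)$. Then $L^{\rm rel}(t'')=\fib L^{\rm rel}(g)$ by (F1) and (F2). By \eqref{met}, $N(t'')$ is the colimit of $\fib(F(x',u')\to F(y,v))$ over the comma category of arrows $g(u')\to v$, with $u'\in\C'_{/C'}$ and $v\in\C_{/C}$. Both projections from this comma category are cofinal. So $N(t'')=\fib N(g)$, and the first assertion applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dev}]
(1) By (F1), the cofibre of $GW^{[i]}(-,Q^{\geq m})\to GW^{[i]}(-,Q^s)$ is $\Sigma^iL^{\rm rel}$. By Proposition \ref{prop:sym}, the cofibre of the transfer is therefore
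\begin{equation}\label{cof}
\Sigma^i\fib\big(L^{\rm rel}(t')\to L^{\rm rel}(t)\big).
\end{equation}
Now apply Lemma \ref{lem:normal}.

(2) The map $\Lambda_Z\to\Lambda_Xf_*$ is $\Z^{tC_2}$-linear. So twice the identity is null on the datum $(T_Z,T_X,f_*T_Z\to T_X)$, and hence on $(C',C,\phi)$. Applied in one variable, this endomorphism induces $2$ on $H$. By \eqref{norm} it induces $4$ on $A$. So $\pi_*H$ is killed by $2$ and $\pi_*A$ by $4$.

(3) Both $C'$ and $C$ are filtered colimits of complexes $M$ which are supported in $Z$ and lie in degrees $\leq m-1$. For such $M$, the dual $DM$ lies in degrees $\geq1-m-e$, so $\langle M,M\rangle$ lies in degrees $\leq2m-2+e$. Both assertions follow.

(4) Away from $\partial Z$, the map $f$ is an open and closed immersion, and the transfer is an equivalence of Poincar\'e categories. By Lemma \ref{lem:loc}(3) we may pass to supports in $\partial Z$. Under (b), Proposition \ref{prop:sym} finishes the proof.

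If $\partial Z$ contains no wild point, then (b) holds. For $m=\infty$ this is Lemma \ref{lem:tame}. For separated $X$ and any $m$, the wild points form a closed set $W$, and $T$ vanishes on $X\smallsetminus W$ by that lemma. The same then holds for $C$, and Lemma \ref{lem:point} applies. For non-separated $X$ and finite $m$, we adopt the convention below, and the same argument applies.
\end{proof}

\noindent\textbf{Convention.} If $X$ is not separated, the set of wild points need not be closed. In that case, for finite $m$, the hypothesis ``$\partial Z$ contains no wild point'' in Theorems \ref{A} and \ref{thm:dev} is to be read as ``$\partial Z$ does not meet the closure of the set of wild points''.

\section{The affine line}\label{sec:line}
Let $X=\Spec R$ and let $p:\A^1_X=\Spec R[x]\to X$ be the projection, with $\sigma(x)=x$.

\begin{theo}\label{thm:line}
Let $m\neq-\infty$. If d\'evissage holds for $\A^1_Z\subset\A^1_X$, then $\langle C',C'\rangle\to\langle C,C\rangle$ is an equivalence.
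\end{theo}

The duality preserving functor $p^*$ gives a map $e_0:p^*T_X\to T_{\A^1_X}$. Let $e_1$ be $e_0$ followed by multiplication by $x$ on the coefficient $p^*\omega$.

\begin{lem}\label{lem:poly}
For closed $Y\subset X$, the stable category $\D_{\A^1_Y}(\A^1_X)$ is generated by $p^*\D_Y(X)$. The map $(e_0,e_1):p^*T_X\oplus p^*T_X\to T_{\A^1_X}$ is an equivalence. It induces such decompositions for $C_X$, $C'$ and $C$, compatibly with $\phi$.
\end{lem}
\begin{proof}
Let the $R[x]$-module $M$ be generated by a finite $R$-submodule $M_0$, and put $M_n=\sum_{j\leq n}x^jM_0$. The maps $x\otimes1-1\otimes x:p^*M_n\to p^*M_{n+1}$ are injective. Their cokernels form a sequence of surjections with colimit $M$. Since $R[x]$ is Noetherian, the cokernel is $M$ for large $n$. This proves the first assertion.

So we may test the second on $p^*M$, with $M\in\D(X)$. We have $\hom(p^*M,p^*T_X)=\Lambda(M)[x]$. As $B(M,M)$ is bounded above, we also have $\Lambda(p^*M)=(B(M,M)[x])^{tC_2}=\Lambda(M)[x]$. By \eqref{norm}, $e_b$ maps $\Lambda(M)x^j$ identically to $\Lambda(M)x^{2j+b}$. So $(e_0,e_1)$ is an equivalence. Finally, $p^*$ is $t$-exact and commutes with $f_*$, and testing on $p^*\D_Z(X)$ shows that it commutes with passing to supports in $Z$.
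\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
We must show that $H=0$. Let $\tau$ be the involution of $H$. We have $\Sq(p^*M)=\Sq(M)[x]$ and $\langle p^*M,p^*N\rangle=\langle M,N\rangle[x]$. By Lemma \ref{lem:poly}, the map $\alpha-\beta$ for the affine line has the form
\[ A[x]e_0e_0\ \oplus\ A[x]e_1e_1\ \oplus\ H[x]\ \longrightarrow\ \bigoplus_{a,b\in\{0,1\}}H[x]e_ae_b, \]
where $H[x]$ is the cross effect of $\Sq$. The two maps are as follows.
\begin{itemize}
\item[-] The summand $Ax^ne_ae_a$ maps by $\beta$ to $Hx^ne_ae_a$. It maps by $\alpha$ to $Hx^je_ae_b$, where $n=2j+b$.
\item[-] The summand $Hx^n$ is killed by $\alpha$. On it, $\beta$ is $(1,\tau)$, with values in $Hx^ne_0e_1\oplus Hx^ne_1e_0$.
\end{itemize}
Give $x^ne_ae_b$ the weight $2n+a+b$, and the cross effect $Hx^n$ the weight $2n+1$. Then $\beta$ preserves weights and $\alpha$ halves them. So the weights $1,2,4,\dots$ span a direct summand of the map $\alpha-\beta$, and by hypothesis this summand is an equivalence.

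Let $P$ be the colimit of the zigzag
\[ H\xleftarrow{\ \alpha\ }A\xrightarrow{\ \beta\ }H\xleftarrow{\ \alpha\ }A\xrightarrow{\ \beta\ }H\xleftarrow{\ \alpha\ }\cdots, \]
and let $\iota:H\to P$ be the map from its first term. Our summand consists of one such zigzag for each value of the first index $a$, together with the cross effect of weight $1$. We conclude that
\begin{equation}\label{coind}
(\iota,\iota\tau):H\longrightarrow P\oplus P\quad\text{is an equivalence.}
\end{equation}
Thus $H$ is coinduced, and its norm map is an equivalence. The norm factors as
\[ H_{hC_2}\longrightarrow A\xrightarrow{\ \gamma\ }H^{hC_2}, \]
where $\alpha$ is null on $H_{hC_2}$ and $\beta$ factors through $\gamma$.

Suppose that $m$ is finite. Then $\gamma$ is an equivalence by Theorem \ref{thm:dev}(3). So $\alpha$ is null and $\iota$ is split injective. But \eqref{coind} identifies $\iota$ with a projection $P\oplus P\to P$, so $P=0$.

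Suppose that $m=\infty$. Then $C'$ and $C$ represent $\Lambda$, so $H_{hC_2}\to A\xrightarrow{\alpha}H$ is a cofibre sequence. Hence $\alpha$ restricts to an equivalence $\fib(\gamma)\to H$, while $\beta$ is null on $\fib(\gamma)$. So $\iota$ is null, and again $P=0$. In both cases $H=0$ by \eqref{coind}.
\end{proof}

\section{The local case}
There is no involution in this section. Let $(R,\m,k)$ be a local ring with a dualizing complex $\omega$. Let $\Ks$ be the Koszul algebra on a set of generators of $\m$.

\begin{Def}
An object $C\in\Ind\D(R)$ is \emph{visible} if $\hom(k,C)\to\hom(\Ks,C)$ is nonzero on homotopy groups.
\end{Def}

This does not depend on the generators, since any two such Koszul complexes map to each other over $k$. For $M,N\in\D(R)$ consider the complex of $R$-modules $[M,N]=\hom_R(\DD M\otimes_R\DD N,\omega)$, and extend this functor to ind-objects.

Let $R'=R/I$ with $I\subset\m$, and give it the dualizing complex $f^!\omega$. Let $C'\in\Ind\D(R')$, let $C\in\Ind\D(R)$, and let $\phi:f_*C'\to C$ be any map. Together with the map from the tensor product over $R$ to that over $R'$, it induces
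\[ \theta:[C',C']\longrightarrow[C,C]. \]
This map is $R$-linear and equivariant for the switch $\tau$ of the factors.

\begin{theo}\label{thm:local}
Suppose that $k$ has characteristic $2$, that $I\neq0$, and that $\theta$ is an equivalence. Then $C'$ is not visible. If moreover $\hom(k,C')=0$, then $C$ is not visible.
\end{theo}

Put $\Ks'=\Ks\otimes_RR'$. For a complex $Y$ with involution $\tau$, let $\Phi(Y)=H_1(\fib(1-\tau:Y\to Y))$.

\begin{lem}\label{lem:Phi}
Let $k$ have characteristic $2$, and let $G$ be $\Ks$ or $\Ks'$, with trivial involution. The unit $G\to k\otimes_Gk$ induces an isomorphism $H_1(G)\to\Phi(k\otimes_Gk)$.
\end{lem}
\begin{proof}
Choose cycles $\lambda_j$ representing a basis of $H_1(G)$. The $G$-module $k$ has a semifree resolution $U$ with a generator $1$, generators $u_j$ of degree $2$ with $du_j=\lambda_j$, and further generators of degree at least $3$. Then $H_1(U\otimes_GU)=0$, and the cycles $(1-\tau)(u_j\otimes1)$ form a basis of $H_2(U\otimes_GU)\cong H_1(G)$. So $\tau=-1=1$ on $H_2$, and $\Phi(U\otimes_GU)=H_2(U\otimes_GU)$. In $\fib(1-\tau)$, the boundary of $(u_j\otimes1,0)$ is $(\lambda_j,\pm(1-\tau)(u_j\otimes1))$. Hence the classes $(\lambda_j,0)$ form a basis.
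\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Shifting $\omega$, or shifting $C'$ and $C$ together, does not affect the statement. We normalize $\omega$ so that $\DD k=k$. On complexes with homology of finite length in each degree, $\DD$ is then Matlis duality $(-)^\vee$.

Suppose that $C'$ is visible. After a shift, there is a map $v:k\to C'$ which is nonzero on $\Ks'$. Write the diagram $(k\to C',\,f_*C'\to C)$ as a filtered colimit of diagrams $(k\to C'_j,\,f_*C'_j\to C_j)$ of bounded complexes. Dualizing gives maps $\DD C_j\to\DD C'_j\to k$. Put
\[ V_j=\Ks\otimes_R\DD C_j,\qquad W_j=\Ks'\otimes_{R'}\DD C'_j. \]
We obtain a $\Ks$-linear map $V_j\to W_j$ and a $\Ks'$-linear map $W_j\to k$. The map $\hom_R(\Ks,\theta)$ is the colimit of the Matlis duals of
\[ V_j\otimes_{\Ks}V_j\longrightarrow W_j\otimes_{\Ks'}W_j. \]
Since $\theta$ is an equivariant equivalence, it follows that
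\begin{equation}\label{iso}
\colim_j\Phi(W_j\otimes_{\Ks'}W_j)^\vee\longrightarrow\colim_j\Phi(V_j\otimes_{\Ks}V_j)^\vee\quad\text{is an isomorphism.}
\end{equation}

Under $\pi_0\hom(\Ks',C'_j)=H_0(W_j)^\vee$, the restriction of $v$ corresponds to the functional $H_0(W_j)\to k$. So this functional is nonzero, and the augmentation $\Ks'\to k$ lifts to a $\Ks'$-linear map $\Ks'\to W_j$. The tensor square of this lift is an equivariant lift of the unit $\Ks'\to k\otimes_{\Ks'}k$. By Lemma \ref{lem:Phi}, the right vertical map in
\[ \begin{CD}
\Phi(V_j\otimes_{\Ks}V_j)@>>>\Phi(W_j\otimes_{\Ks'}W_j)\\
@VVV@VVV\\
\Phi(k\otimes_{\Ks}k)@>>>\Phi(k\otimes_{\Ks'}k)
\end{CD} \]
is therefore surjective. By the same lemma the bottom map is $H_1(\Ks)\to H_1(\Ks')$. Tensoring $0\to I\to R\to R'\to0$ with $\Ks$ shows that its cokernel is $I/\m I$. So the cokernel of the top map surjects onto $I/\m I$, compatibly in $j$. The kernel of \eqref{iso} then contains $(I/\m I)^\vee\neq0$, a contradiction.

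Now suppose that $\hom(k,C')=0$. Each $\Ks'\otimes_{R'}\DD M$ with $M\in\D(R')$ is bounded with finite length homology, so $\hom_R(\Ks,[M,C'])=\hom(\Ks'\otimes_{R'}\DD M,C')=0$. Hence $\hom_R(\Ks,[C',C'])=0$, and so $\hom_R(\Ks,[C,C])=0$. If $C$ were visible, the construction above, applied to $C$ alone, would give compatible maps $V_j\to k$ which are surjective on $H_0$. Then $H_0(V_j\otimes_{\Ks}V_j)\to k$ would be surjective for all $j$, giving a nonzero class in $\pi_0\hom_R(\Ks,[C,C])$.
\end{proof}

\begin{lem}\label{lem:vis}
Suppose that $C$ is bounded above or that $R$ is regular. If $\hom(k,C)\neq0$, then $C$ is visible.
\end{lem}
\begin{proof}
If $R$ is regular, we may take $\Ks\simeq k$. If $C$ is bounded above, let $n$ be the top degree of $\hom(k,C)$. The cofibre $M$ of $\Ks\to k$ has finite length homology in degrees $\geq2$, so $\hom(M,C)$ lies in degrees $\leq n-2$. Hence $\pi_n\hom(k,C)\to\pi_n\hom(\Ks,C)$ is injective.
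\end{proof}

\section{A geometrical criterion for d\'evissage}\label{sec:crit}
Let $X$ be separated and $m\neq-\infty$. The wild points form a closed set, namely the fibre over $\mathbb F_2$ of the fixed scheme. For a wild point $z\in\partial Z$ we put $R=\SO_{X,z}$, $R'=\SO_{Z,z}$ and $k=k(z)$. By Lemma \ref{lem:loc}(2), the stalks of $C_X$ and $C_Z$ are $C_R=\tau_{<m}T_R$ and $C_{R'}=\tau_{<m}T_{R'}$.

\begin{Prop}\label{prop:key}
Suppose that d\'evissage holds stably, and let $z\in\partial Z$ be wild. Then $C_{R'}$ is not visible. If $\hom(k,C_{R'})=0$, then $C_R$ is not visible.
\end{Prop}
\begin{proof}
Intersecting an affine neighbourhood of $z$ with its conjugate, we may assume that $X$ is affine. By Theorem \ref{thm:line}, $\langle C',C'\rangle\to\langle C,C\rangle$ is an equivalence.

We have $\langle M,N\rangle=[\sigma^*M,N]$, compatibly with $f_*$. Now $(\sigma,\sigma_\omega)$ is an automorphism of the datum $(Z\subset X,\omega)$, including its involutions, and $(C',C,\phi)$ is canonically attached to this datum. So $\sigma^*(C',C,\phi)\simeq(C',C,\phi)$. Using this isomorphism in the first variable, we find that $\theta:[C',C']\to[C,C]$ is an equivalence. It remains so after localization at $z$.

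Since $z\in\partial Z$, the kernel of $R\to R'$ is nonzero, and Theorem \ref{thm:local} applies. Finally, $C_z$ and $C_R$ receive the same maps from $k$ and from $\Ks$, because these are stalks of complexes supported in $Z$.
\end{proof}

\begin{lem}\label{lem:per}
If $\hom(k,C_R)=0$, then $\Lambda(\Ks)=0$. The same holds for $R'$.
\end{lem}
\begin{proof}
We have $\hom(\Ks,C_R)=0$, which is the claim for $m=\infty$. For finite $m$ it shows that $\Lambda(\Ks)=\hom(\Ks,\tau_{\geq m}T_R)$. This spectrum is bounded below because $\Ks$ is perfect. It is also periodic, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
At a point which is not wild, the stalks of $C_X$ and $C_Z$ vanish, by Lemmas \ref{lem:loc}(2) and \ref{lem:tame}. So by Lemma \ref{lem:point}, condition (b) is equivalent to
\begin{equation}\label{b'}
\hom(k,C_R)=0=\hom(k,C_{R'})\quad\text{at every wild point }z\in\partial Z.
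\end{equation}
Condition (a) implies \eqref{b'} by Proposition \ref{prop:key} and Lemma \ref{lem:vis}. Conversely, (b) passes to invariant opens by \eqref{b'}, and then to the affine line by Lemma \ref{lem:poly}. By Theorem \ref{thm:dev}(4), it implies both (a) and d\'evissage for $Z\subset X$.

Assume (c). Then $\hom(R,T_R)=\omega_z^{tC_2}=0$. So $\tau_{<m}T_R=0$ for finite $m$, and $T_R=0$ if $R$ is regular. The same holds for $R'$, which gives \eqref{b'}.

Conversely, assume \eqref{b'} and the finiteness hypothesis. By Noether's theorem, $R$ is finite over the Noetherian local ring $R^\sigma$. Let $a_1,\dots,a_r$ generate $\m$, and let $\Ks_j$ be the Koszul complex on $a_1,\dots,a_j$. The groups $\pi_n\Lambda(\Ks_j)$ are finite $R^\sigma$-modules. By \eqref{norm}, $\Lambda(\Ks_{j+1})$ is the fibre of multiplication by $a_{j+1}\sigma(a_{j+1})$ on $\Lambda(\Ks_j)$. Lemma \ref{lem:per} gives $\Lambda(\Ks_r)=0$. Nakayama's lemma and descending induction now give $\omega_z^{tC_2}=\Lambda(\Ks_0)=0$. The argument for $R'$ is the same.
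\end{proof}

\begin{lem}\label{lem:can}
In the situation of Theorem \ref{B}, let $\omega=p^!\omega_S$ and let $z\in Z$ be a closed wild point. Then $T_{R'}$ is visible.
\end{lem}
\begin{proof}
Let $s=p(z)$, and let $E$ be the local cohomology module of $f^!\omega$ at $z$, with its involution. Let $\m$ denote the maximal ideal of $R'$. Since $z$ is closed in its fibre, each $R'/\m^j$ is finite over $\SO_{S,s}$. By functoriality of $(-)^!$ we have, equivariantly,
\[ E=\colim_j\operatorname{Hom}_{\SO_{S,s}}(R'/\m^j,E_s). \]
Evaluation at $1$ is an invariant map $E\to E_s$ which is nonzero on the socle. So the socle is not contained in $(1-\sigma)E$. The involution acts trivially on the socle, which is a line over a field of characteristic $2$. Hence $\hat H^{-1}(C_2,\operatorname{soc}E)\to\hat H^{-1}(C_2,E)$ is nonzero.

Up to a fixed shift, $B(M,M)=\hom(M\otimes\sigma^*M,E)$ for $M$ with finite length homology. The maps $R'\to\Ks'\to k$ thus give equivariant maps
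\[ \operatorname{soc}E=\tau_{\geq0}B(k,k)\longrightarrow B(k,k)\longrightarrow B(\Ks',\Ks')\longrightarrow E, \]
whose composite is the inclusion. So $\Lambda(k)\to\Lambda(\Ks')$ is nonzero on homotopy groups.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The formation of $\partial Z$ commutes with flat base change, and equivariant maps send wild points to wild points. So (i) implies (ii) by Theorem \ref{thm:dev}(4). Clearly (ii) implies (iii).

Let $\omega=p^!\omega_S$ and assume (iii). If $\partial Z$ contains a wild point, it contains a closed one, and there $T_{R'}$ is visible by Lemma \ref{lem:can}. For $m=\infty$ this contradicts Proposition \ref{prop:key}. For finite $m$, that proposition and Lemma \ref{lem:vis} give $\hom(k,C_{R'})=0$. Then $\Lambda(\Ks')=0$ by Lemma \ref{lem:per}, which again contradicts the visibility of $T_{R'}$. So (iii) implies (i).

Finally, let $\omega$ be arbitrary, assume (ii), and suppose that $z\in\partial Z$ is wild. After shrinking $X$ around $z$, uniqueness of dualizing complexes gives $\omega=p^!\omega_S\otimes\mathcal L[n]$ for an equivariant line bundle $\mathcal L$. Let $g:X'\to X$ be the $\mathbb G_m$-torsor of trivializations of $\mathcal L$. Both $g^*\mathcal L$ and $\Omega_{X'/X}$ are equivariantly trivial, so $g^*\omega=(pg)^!(\omega_S[n-1])$. The involution acts trivially on the line $\mathcal L\otimes k(z)$, so the points of $X'$ over $z$ are wild. By (ii), d\'evissage holds stably on $X'$. This contradicts the previous paragraph.
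\end{proof}

\section{Some computations}
Let $S$ be a scheme with involution and let $\omega_S$ be a dualizing complex with involution on it. Let $p:X=\PS^1_S\to S$ carry the involution which covers that of $S$ and switches the coordinates. Put $\omega=p^*\omega_S$, and let $f:Z=S\to X$ be the section $[1:1]$.

\subsection{$\PS^1$ with switching involution}
\begin{theo}\label{thm:P1}
For $Q=Q^q$ and for $Q=Q^s$ we have
\[ GW^{[i]}(\PS^1_S,Q)\simeq GW^{[i]}(S,Q)\oplus GW^{[i+1]}(S,Q). \]
The quadratic transfer for $Z\subset X$ is split injective, with source $GW^{[i+1]}(S,Q^q)$ and cofibre $\Sigma^{i-1}L^n(S)$.
\end{theo}
\begin{proof}
As in \cite{Xie}, the involution acts by $-1$ on the normal bundle of $Z$. So $f^!\omega$ is $\omega_S[-1]$ with the sign of the involution changed. For $Q^q$ and $Q^s$, a change of sign amounts to a shift by $2$. This identifies the source of the transfer.

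The functor $p^*$ is fully faithful and has both adjoints. The Kan extension to $\D(X)/p^*\D(S)$ is therefore precomposition with an adjoint of the projection, so it preserves quadratic and symmetric structures. The subcategories $p^*\D(S)(-1)$ and $p^*\D(S)$ form a semiorthogonal decomposition, and $f_*M=\cof(p^*M(-1)\to p^*M)$. Hence $f_*$ induces an equivalence of Poincar\'e categories $\D(Z)\to\D(X)/p^*\D(S)$. By (F1), $(p^*,f_*)$ is an equivalence on $GW^{[i]}$ and on $L$, for both structures. This proves the first assertion and the split injectivity.

The wild points of $X$ lie in $Z$, so $L^n_Z(X)\simeq L^n(X)$ by Lemmas \ref{lem:loc}(3) and \ref{lem:tame}. Thus $L^n(Z)\to L^n_Z(X)$ has cofibre $L^n(S)$, and \eqref{cof} finishes the proof.
\end{proof}

\subsection{Twisted coefficients at a wild point}
\begin{example}\label{ex}
Let $k$ be algebraically closed of characteristic $2$, and let $d\geq2$ be even. Let $F/k((s))$ be the extension $y^2+y=s^{1-d}$, whose different has exponent $d$. Let $S$ be the spectrum of its valuation ring, with the Galois involution, and let $\omega_S=\m$ be the maximal ideal. The trace of $\m$ is $(s^{d/2})$ \cite[Chapter V, \S3]{Se79}, so
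\[ \hat H^j(C_2,\m)=(s)/(s^{d/2})\quad\text{for all }j. \]
The only wild point of $X=\PS^1_S$ is the closed point of $Z$.

If $d=2$, then $\m$ is a free $k[C_2]$-module and condition (c) holds. So d\'evissage holds stably for all $m$, although $\partial Z$ contains a wild point. Thus the hypothesis on $\omega$ in Theorem \ref{B}(iii) is needed.

If $d\geq4$, then (c) fails, and so does stable d\'evissage. We claim that nevertheless $L^n(S)=0$. Quadratic $L$-theory is unchanged by reduction modulo an ideal for which the ring is complete \cite{Wa73}, so $L^q(S)=L^q(k)=0$. Next, the norm of $F/k((s))$ is surjective. By (F4), the symmetric $L$-groups of $F$ with its involution, and those of $k$, are therefore $\Z/2$ in even degrees and zero in odd degrees. For the form $a\sigma(b)$ on $F$, the lattice $\m$ has colength one in its $\m$-valued dual. So the boundary map in the localization sequence is bijective, and $L^s(S)=0$.

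By Theorem \ref{thm:P1}, quadratic d\'evissage holds for $Z\subset X$. It also holds on every invariant open, since such an open either contains $Z$ or has no wild point. So the affine line is needed in Theorem \ref{C}.
\end{example}

\end{document}
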